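\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\GL}{\mathrm{GL}}

\title[Duflot's bound for almost all $p$-groups]
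{Duflot's Depth Bound Is Sharp \\ for Almost All Groups of Order $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Questions~6.1 and~6.3 of Green and King's paper on the groups of order $128$ ask how the groups of order $p^n$ are distributed according to the Cohen--Macaulay defect and Duflot excess of their cohomology, and whether Duflot's lower bound for the depth is usually attained. We determine the limiting distribution for every prime $p$. For a proportion of the groups $G$ of order $p^n$ tending to one,
\[
  \depth H^*(G;\F_p)=\rank_p Z(G),
\]
and the Cohen--Macaulay defect is two or three. Both defects have positive limiting frequencies, which we compute and which depend on $n$ modulo $3$. Greenlees's spectral sequence shows that the bound is attained whenever $G$ has two suitably isolated maximal elementary abelian subgroups. Moment estimates produce such subgroups in a random group of Frattini class two, and a theorem of Su and Xia carries the conclusion to all groups of order $p^n$. It follows that almost every finite group satisfies Carlson's associated-prime depth equality at the prime $2$.
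\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the questions}\label{sec:intro}

Fix a prime $p$. For a finite $p$-group $G$, put
\[
  R=H^*(G;\F_p),\qquad z(G)=\rank_p Z(G),\qquad r(G)=\rank_p G,
\]
where $\rank_p$ denotes the largest rank of an elementary abelian subgroup. Let $\mm$ be the ideal of $R$ generated by the classes of positive degree. The depth of $R$ is the length of a longest homogeneous regular sequence in $\mm$, or equivalently the least $i$ for which the local cohomology $H^i_\mm(R)$ is nonzero. Theorems of Duflot~\cite{Duflot} and Quillen~\cite{Quillen} place it between two group-theoretic numbers:
\begin{equation}\label{eq:bounds}
  z(G)\leq\depth R\leq\dim R=r(G).
\end{equation}

\begin{definition}
The \emph{Duflot excess} and the \emph{Cohen--Macaulay defect} of $G$ are
\[
  e(G)=\depth R-z(G),\qquad \delta(G)=r(G)-\depth R.
\]
\end{definition}

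The sum $e(G)+\delta(G)$ can be read from the subgroups of $G$. The difficulty is to decide how it splits.

\begin{definition}
A property holds for \emph{almost all groups of order $p^n$} if the proportion of isomorphism classes of that order which have it tends to $1$ as $n\to\infty$.
\end{definition}

Green asked how the pairs $(\delta(G),e(G))$ are distributed over the groups of order $p^n$ when $n$ is large~\cite[Question~6.1]{GreenTesting}. Green and King repeated this question~\cite[Question~6.1]{GreenKing}, and asked in particular whether Duflot's bound is sharp for most groups of order $p^n$~\cite[Question~6.3]{GreenKing}. In its strong asymptotic form, the assertion in question is
\begin{equation}\label{eq:question}
  \boxed{\depth H^*(G;\F_p)=z(G)\quad\text{for almost all groups $G$ of order $p^n$.}}
\end{equation}

The evidence for \eqref{eq:question} was computational. The excess vanishes for $193$ of the $267$ groups of order $64$, and for $1782$ of the $2328$ groups of order $128$~\cite[Table~2]{GreenKing}. On the other hand, the extraspecial $2$-groups have unbounded excess~\cite{QuillenExtra}. If all elements of order $p$ are central, then \eqref{eq:bounds} forces $\delta=e=0$. Henn and Priddy showed that this is the typical behavior under a different way of counting, in which the Frattini length is fixed and the number of generators grows~\cite{HennPriddy}. We shall see that it almost never occurs when groups are counted by order.

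The question also bears on associated primes. Carlson asked whether $\depth R$ equals the least value of $\dim R/\mathfrak p$ over the associated primes $\mathfrak p$ of $R$~\cite{Carlson}. Green proved this equality for all $p$-groups with $e(G)=0$~\cite{GreenDepth}.

Our argument has three parts. The first is a criterion for $e(G)=0$ that involves only the intersections of the maximal elementary abelian subgroups. The second replaces a random isomorphism class by a random linear map. The third counts the elementary abelian subgroups of the group attached to that map, and shows that the criterion applies with probability tending to one. No cohomology ring has to be computed.

\section{The distribution theorem}\label{sec:main}

Put $\gamma=|\GL_3(\F_p)|$ and $q(a)=\exp(-p^{-a}/\gamma)$, and define
\[
  \theta_0=q(9),\qquad \theta_1=q(6),\qquad
  \theta_2=\frac{p^3q(3)+q(12)}{p^3+1}.
\]
All three numbers lie strictly between $0$ and $1$.

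\begin{theorem}\label{thm:main}
Let $p$ be any prime, let $j\in\{0,1,2\}$, and let $n\to\infty$ with $n\equiv j\pmod 3$.
\begin{enumerate}
\item Almost all groups of order $p^n$ have $e(G)=0$. Thus \eqref{eq:question} holds.
\item The proportion with $(\delta,e)=(2,0)$ tends to $\theta_j$, and the proportion with $(\delta,e)=(3,0)$ tends to $1-\theta_j$.
\item If $j\neq2$, almost all groups of order $p^n$ have cohomological depth $\lfloor n/3\rfloor+1$. If $j=2$, the depths $\lfloor n/3\rfloor+1$ and $\lfloor n/3\rfloor+2$ occur in the limiting proportions $p^3/(p^3+1)$ and $1/(p^3+1)$.
\item For almost all groups of order $p^n$, the numbers $\dim R/\mathfrak p$, with $\mathfrak p$ an associated prime of $R$, are exactly the integers from $\depth R$ to $\dim R$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:all}
Among the isomorphism classes of finite groups of order at most $x$, the proportion with the following properties tends to $1$ as $x\to\infty$: the ring $H^*(G;\F_2)$ has depth $\rank_2Z(G)$, satisfies Carlson's equality, and is not Cohen--Macaulay.
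\end{corollary}

Carlson's equality does have exceptions, as Dai, Deng, Shi, Wu and Yang showed with a group of order $128$~\cite{DaiEtAl}.

Theorem~\ref{thm:main} rests on three statements:
\begin{enumerate}
\item[(a)] two nonconjugate isolated subgroups of rank $z(G)+2$, in the sense of Definition~\ref{def:isolated}, force $e(G)=0$;
\item[(b)] a random group of order $p^n$ is asymptotically a uniformly random central extension of $\F_p^d$ by $\F_p^m$, with $-4\leq d-2m\leq-1$;
\item[(c)] such an extension almost always has the subgroups required in (a), and its $p$-rank is governed by a Poisson law.
\end{enumerate}
They are proved in Sections~\ref{sec:bridge}, \ref{sec:typical} and~\ref{sec:random}, respectively, and combined in Section~\ref{sec:proof}.

\section{The bridge from isolated subgroups to depth}\label{sec:bridge}

Let $G$ be a finite $p$-group and $Z$ its largest central elementary abelian subgroup. Every maximal elementary abelian subgroup of $G$ contains $Z$.

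\begin{definition}\label{def:isolated}
A maximal elementary abelian subgroup $E\leq G$ is \emph{isolated} if $E\cap E'=Z$ for every maximal elementary abelian subgroup $E'\neq E$.
\end{definition}

Choose a graded polynomial ring $S$ over $\F_p$, in $N$ variables, that maps onto the even-degree part of $R$. Then $R$ is a finitely generated $S$-module. Modules will be graded, supports are taken in $\Spec S$, and degree shifts are suppressed. For an elementary abelian subgroup $E$, let $Y_E$ be the support of $H^*(E;\F_p)$.

We use three known theorems.

\begin{theorem}[Quillen~\cite{Quillen}]\label{thm:quillen}
The set $Y_E$ is irreducible of dimension $\rank_pE$. The irreducible components of $\Supp R$ are the sets $Y_E$, one for each conjugacy class of maximal elementary abelian subgroups. Moreover,
\[
  Y_E\cap Y_{E'}=\bigcup_{g\in G}Y_{E\cap gE'g^{-1}}.
\]
\end{theorem}

\begin{theorem}[Greenlees~\cite{Greenlees}]\label{thm:greenlees}
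There is a spectral sequence of $R$-modules
\[
  E_2^{i,j}=H^{i,j}_\mm(R)\Longrightarrow H_{-i-j}(G;\F_p),
  \qquad d_t\colon E_t^{i,j}\to E_t^{i+t,j-t+1}.
\]
\end{theorem}

\begin{theorem}[Green~{\cite[Theorem~8.1]{GreenDepth}}]\label{thm:green}
If $\depth R=z(G)$, then $R$ has an associated prime $\mathfrak p$ with $\dim R/\mathfrak p=z(G)$.
\end{theorem}

For a finitely generated $R$-module $M$, let $D^i(M)$ be the graded $\F_p$-dual of $H^i_\mm(M)$. It is an $R$-module. Graded local duality~\cite[Section~3.6]{BrunsHerzog} gives
\[
  D^i(M)\cong\Ext_S^{N-i}(M,S).
\]
So $D^i(M)$ is finitely generated, its support lies in $\Supp M$, and it vanishes unless $\depth M\leq i\leq\dim M$. The next lemma records the standard $S_2$ property of the top module.

\begin{lemma}\label{lem:S2}
Suppose that $\dim M=s\geq2$, and put $\omega=D^s(M)$. Then $\omega\neq0$, and
\[
  \Hom_S(C,\omega)=\Ext^1_S(C,\omega)=0
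\]
for every finitely generated $S$-module $C$ of dimension at most $s-2$.
\end{lemma}

\begin{proof}
The first claim is Grothendieck's nonvanishing theorem. Let $T$ be the quotient of $S$ by a homogeneous regular sequence of length $N-s$ in $\ann_SM$. Then $\omega\cong\Hom_T(M,T)$. A presentation of $M$ over $T$ therefore gives an exact sequence
\[
  0\to\omega\to T^a\to L\to0,\qquad L\subseteq T^b.
\]
The ring $T$ is Cohen--Macaulay of dimension $s$, so $\ann_SC$ has grade at least two on $T$. Hence $\Hom_S(C,T)=\Ext^1_S(C,T)=0$, and also $\Hom_S(C,L)=0$. The long exact sequence for $\Ext_S(C,-)$ completes the proof.
\end{proof}

Hartshorne's connectedness theorem~\cite{Hartshorne} would give only $\depth R\leq z(G)+1$ under the hypothesis of the next proposition. The duality in Theorem~\ref{thm:greenlees} improves this by one.

\begin{proposition}[Subgroup criterion]\label{prop:criterion}
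If $G$ has two nonconjugate isolated subgroups of rank $z(G)+2$, then $\depth R=z(G)$.
\end{proposition}

\begin{proof}
Put $s=z(G)+2$, and call a finitely generated module \emph{small} if its dimension is at most $s-2$. Modules supported in $Y_Z$ are small. By \eqref{eq:bounds}, it suffices to obtain a contradiction from the assumption
\begin{equation}\label{eq:assume}
  \depth R\geq s-1.
\end{equation}

\emph{Step 1: splitting the upper local cohomology.}
Let $Y_1$ and $Y_2$ be the components of $\Supp R$ belonging to the two isolated subgroups. Let $Y_3$ be the union of $Y_Z$ and all other components. By Theorem~\ref{thm:quillen}, any two of $Y_1,Y_2,Y_3$ meet exactly in $Y_Z$.

For $a=1,2,3$, let $R_a$ be the quotient of $R$ by the ideal of elements supported in the union of the two sets $Y_b$ with $b\neq a$. The associated primes of $R_a$ are those of $R$ outside that union, so $\Supp R_a\subseteq Y_a$. A prime of $\Supp R$ outside $Y_Z$ lies in exactly one $Y_a$. The natural map
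\[
  R\longrightarrow R_1\oplus R_2\oplus R_3
\]
is an isomorphism at each such prime. Thus $\dim R_1=\dim R_2=s$, and the kernel and cokernel are small. Small modules have no local cohomology in degrees $s-1$ and higher. Consequently
\begin{equation}\label{eq:split}
  D^s(R)\cong\omega\oplus D^s(R_3),\qquad
  D^i(R)\cong D^i(R_3)\quad(i>s),
\end{equation}
where $\omega=D^s(R_1)\oplus D^s(R_2)$. The module $\omega$ is supported in $Y_1\cup Y_2$. By Lemma~\ref{lem:S2}, both of its summands are nonzero, and
\begin{equation}\label{eq:small}
  \Hom_S(C,\omega)=\Ext^1_S(C,\omega)=0
  \qquad\text{for every small module $C$.}
\end{equation}

\emph{Step 2: an ideal of $R$ maps onto $\omega$.}
Take the graded dual of the spectral sequence in Theorem~\ref{thm:greenlees}. Its $i$th column starts as $D^i(R)$, and $d_t$ runs from column $i$ to column $i-t$, for $t\geq2$. There is a finite chain of homogeneous ideals
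\[
  0=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_{r(G)}=R
\]
such that $F_i/F_{i-1}$ is the limit term in column $i$. Put $F=F_s$.

By \eqref{eq:assume}, the columns $i\leq s-2$ vanish, so no nonzero differential leaves column $s$. Hence $F/F_{s-1}\cong D^s(R)/B$, where $B$ is the module of all boundaries. Both $B$ and $R/F$ have finite filtrations by subquotients of the modules $D^i(R)$ with $i>s$. By \eqref{eq:split}, both are supported in $Y_3$.

The image of $B$ under the projection $D^s(R)\to\omega$ is therefore supported in $Y_Z$, and it is zero by \eqref{eq:small}. We obtain a surjective $R$-linear map
\[
  \pi\colon F\longrightarrow\omega.
\]

\emph{Step 3: $\omega$ is cyclic.}
Put $I=(\ann_S\omega)R$ and $C=R/(I+F)$. The support of $C$ lies in $(Y_1\cup Y_2)\cap Y_3$, so $C$ is small. The map $\pi$ kills $IF$. The quotient $(I\cap F)/IF$ is a finitely generated $C$-module, so it is small, and \eqref{eq:small} shows that $\pi$ kills $I\cap F$. Thus $\pi$ factors through the submodule $(F+I)/I$ of $R/I$, whose quotient is $C$.

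Since $\Ext_S^1(C,\omega)=0$, the map $\pi$ extends to a homogeneous $S$-linear map $\varphi\colon R\to\omega$. Every such map kills $I$. Put $w=\varphi(1)$. Let $a\in\ann_SC$, and write its image in $R$ as $f_0+i_0$ with $f_0\in F$ and $i_0\in I$. Then $\pi(f_0)=aw$. For $f\in F$ we have $fi_0\in IF$, and so
\[
  a\,\pi(f)=\pi(ff_0)=f\,\pi(f_0)=a\,fw.
\]
The element $\pi(f)-fw$ is therefore killed by $\ann_SC$, and it is zero by \eqref{eq:small}. As $\pi$ is surjective, $\omega=Rw$.

It follows that $\omega/\mm\omega$ has dimension at most one over $\F_p$. But $\omega$ is a direct sum of two nonzero finitely generated $R$-modules, so Nakayama's lemma gives dimension at least two. This contradiction rules out \eqref{eq:assume}.
\end{proof}

\section{The typical group and its parameters}\label{sec:typical}

\subsection{Why Frattini class two suffices}

Let $\mathcal H_n$ be the set of isomorphism classes of groups of order $p^n$ whose Frattini subgroup is central and elementary abelian. These are the groups counted by Higman~\cite{Higman}. We need the following recent result of Su and Xia~\cite[Theorem~1.3]{SuXia}; see also Li and Qiao~\cite[Theorem~1.4]{LiQiao}.

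\begin{theorem}[Su--Xia]\label{thm:suxia}
For each fixed prime $p$, almost all groups of order $p^n$ belong to $\mathcal H_n$.
\end{theorem}

Let $V=\F_p^d$ and $W=\F_p^m$, with $d+m=n$. Write $H_2(V)$ for the group homology $H_2(V;\F_p)$. The universal coefficient theorem gives a natural exact sequence
\begin{equation}\label{eq:H2}
  0\to\Lambda^2V\to H_2(V)\to V\to0,
\end{equation}
so $H_2(V)$ has dimension $h=d(d+1)/2$. The central extensions
\[
  1\to W\to G_\eta\to V\to1
\]
are classified by the elements $\eta$ of
\[
  \Omega=H^2(V;W)=\Hom(H_2(V),W).
\]
By the five-term exact sequence, $\Phi(G_\eta)=W$ exactly when $\eta$ is surjective. The Frattini subgroup is characteristic. Hence the set $\mathcal H_{n,m}$ of members of $\mathcal H_n$ with $|\Phi(G)|=p^m$ is the set of orbits of
\[
  \Gamma=\GL(V)\times\GL(W)
\]
on the surjective maps in $\Omega$.

Estimates for the number of these orbits go back to Higman and were sharpened in~\cite{BLQR,LiQiao,SuXia}. We include a proof of the version we need. From now on, implied constants may depend on $p$.

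\subsection{Counting the orbits}

For an endomorphism $\alpha$ of a finite-dimensional $\F_p$-space, let $\rho(\alpha)$ be the minimum of $\rank(\alpha-\mu)$ over $\mu\in\overline{\F}_p$.

\begin{lemma}\label{lem:rho}
Let $V$ have dimension $d$.
\begin{enumerate}
\item At most $p^{1+2du}$ elements $\alpha\in\GL(V)$ have $\rho(\alpha)=u$.
\item If $d\geq20$, the map $\alpha_*$ induced by $\alpha\in\GL(V)$ on $H_2(V)$ satisfies $\rho(\alpha_*)\geq d\rho(\alpha)/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bound is trivial if $u\geq d/2$. If $u<d/2$, the minimizing scalar $\mu$ is unique, so it lies in $\F_p$. Then $\alpha-\mu$ is the product of a $d\times u$ matrix and a $u\times d$ matrix over $\F_p$.

(2) Extend scalars to $\overline{\F}_p$. Choose a maximal family $v_1,\dots,v_t$ such that the $2t$ vectors $v_i,\alpha v_i$ are linearly independent. Let $V_0$ be their span and $V_1$ a complement. By maximality, $\alpha v\in V_0+\langle v\rangle$ for every $v\in V_1$. Hence there is a single scalar $\mu$ with $(\alpha-\mu)V_1\subseteq V_0$, and $\rho(\alpha)\leq4t$.

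Now shorten the family so that $t=\lceil\rho(\alpha)/4\rceil$. Put $A=\langle v_1,\dots,v_t\rangle$, and choose a subspace $A'$ with $V=A\oplus\alpha A\oplus\alpha A'$. For any scalar $\nu$, the composite
\[
  A\otimes A'\longrightarrow\Lambda^2V
  \xrightarrow{\ \Lambda^2\alpha-\nu\ }\Lambda^2V
  \longrightarrow\Lambda^2(V/A)
\]
sends $a\otimes a'$ to $\alpha a\wedge\alpha a'$, and so is injective. By \eqref{eq:H2},
\[
  \rho(\alpha_*)\geq t(d-2t)
  \geq\frac{\rho(\alpha)}4\Bigl(\frac d2-2\Bigr)
  \geq\frac{d\rho(\alpha)}{10}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:orbits}
Uniformly for $n/4\leq m\leq n/2$, we have
\[
  |\mathcal H_{n,m}|=(1+o(1))\,|\Omega|/|\Gamma|.
\]
For any isomorphism-invariant property, the proportion of $\mathcal H_{n,m}$ having it differs by $o(1)$ from the probability that $G_\eta$ has it, where $\eta$ is uniform in $\Omega$.
\end{proposition}

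\begin{proof}
Let $(\alpha,\beta)\in\Gamma$, and put $u=\rho(\alpha)$ and $v=\rho(\beta)$. The fixed space of this pair consists of the maps with $\beta\eta=\eta\alpha_*$. After extending scalars, filter $W$ by a complete $\beta$-invariant flag. This bounds the dimension of the fixed space by $m(h-\rho(\alpha_*))$. Filtering $H_2(V)$ instead gives the bound $h(m-v)$. In the given range, $md\geq3n^2/16$ and $h\geq n^2/8$. For large $n$, the codimension of the fixed space is therefore at least
\[
  \max\{mdu/10,\ hv\}\geq n^2(u+v)/200.
\]
If $u=v=0$, then $\alpha$ and $\beta$ are scalars $a$ and $b$. By \eqref{eq:H2}, both $a^2$ and $a$ are eigenvalues of $\alpha_*$. So $\alpha_*\neq b$ unless $a=b=1$, and each nonidentity scalar pair has a fixed space of codimension at least $m$.

By Burnside's lemma and Lemma~\ref{lem:rho}(1), the number of orbits on $\Omega$ is at most
\[
  \frac{|\Omega|}{|\Gamma|}
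  \Bigl(1+p^{2-m}+\sum_{u+v\geq1}p^{\,2+(2n-n^2/200)(u+v)}\Bigr)
  =(1+o(1))\frac{|\Omega|}{|\Gamma|}.
\]
A uniform $\eta$ fails to be surjective with probability at most $p^{m-h}=o(1)$. Suppose that $G_\eta$ has a given property with probability $P$. An orbit has at most $|\Gamma|$ elements, so at least $(P-o(1))|\Omega|/|\Gamma|$ members of $\mathcal H_{n,m}$ have the property. Likewise, at least $(1-P-o(1))|\Omega|/|\Gamma|$ members do not. Comparison with the upper bound proves both claims.
\end{proof}

\subsection{The dominant Frattini ranks}

Put
\[
  c=d-2m=n-3m.
\]

\begin{proposition}\label{prop:ranks}
As $n\to\infty$ in a fixed residue class modulo $3$, the ratio $|\mathcal H_{n,m}|/|\mathcal H_n|$ tends to the weight shown in Table~\ref{tab:ranks}. All other values of $m$ together contribute $o(1)$.
\end{proposition}

\begin{table}[ht]
\centering
\caption{The parameters that account for almost all groups of order $p^n$.}
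\label{tab:ranks}
\begin{tabular}{@{}lllrc@{}}
\toprule
$n$ & $d$ & $m$ & $c$ & Weight\\
\midrule
$3a$   & $2a-1$ & $a+1$ & $-3$ & $1$\\
$3a+1$ & $2a$   & $a+1$ & $-2$ & $1$\\
$3a+2$ & $2a+1$ & $a+1$ & $-1$ & $p^3/(p^3+1)$\\
$3a+2$ & $2a$   & $a+2$ & $-4$ & $1/(p^3+1)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
The ratio $|\GL_d(\F_p)|/p^{d^2}$ has a positive limit as $d\to\infty$. By Proposition~\ref{prop:orbits}, there is thus a constant $\kappa>0$ such that
\[
  |\mathcal H_{n,m}|=(\kappa+o(1))\,p^{f(m)},\qquad
  f(m)=\tfrac12md(d+1)-d^2-m^2,
\]
uniformly for $n/4\leq m\leq n/2$. For the rows of the table, $f(m)=2n^3/27+O(n^2)$. Outside this range of $m$,
\[
  \log_p|\mathcal H_{n,m}|\leq mh\leq\tfrac9{128}n^3+O(n^2).
\]
Since $9/128<2/27$, those values are negligible.

Inside the range, direct expansion gives
\[
  f(m+1)-f(m)=\tfrac12(c+1)d+c-2,
\]
and increasing $m$ by one lowers $c$ by three. The difference is at least $n/4-2$ if $c\geq0$, and at most $-n/4$ if $c\leq-2$. Hence the values with $c\notin\{-1,-2,-3,-4\}$ contribute a proportion $O(np^{-n/4})$. Finally $c\equiv n\pmod3$, and the difference equals $-3$ when $c=-1$. This gives the stated weights.
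\end{proof}

\section{Elementary abelian subgroups of a random extension}\label{sec:random}

Throughout this section, $c\in\{-1,-2,-3,-4\}$ is fixed, $d=2m+c$, and $m\to\infty$. The map $\eta$ is uniform in $\Omega$.

\subsection{Null subspaces}

A subspace $U\leq V$ is a retract of $V$, so $H_2(U)$ is a subspace of $H_2(V)$. For any two subspaces,
\begin{equation}\label{eq:intersection}
  H_2(U)\cap H_2(U')=H_2(U\cap U').
\end{equation}
To see this, choose a projection of $V$ onto $U$ that carries $U'$ into $U\cap U'$. It fixes $H_2(U)$ pointwise and carries $H_2(U')$ into $H_2(U\cap U')$.

Call $U$ \emph{null} if $\eta$ vanishes on $H_2(U)$. This means that the extension splits over $U$, or equivalently that the preimage $E_U$ of $U$ in $G_\eta$ is elementary abelian. Its rank is then $m+\dim U$. Every maximal elementary abelian subgroup contains the central subgroup $W$. The maximal elementary abelian subgroups of $G_\eta$ are therefore the groups $E_U$ with $U$ a maximal null subspace. All of them are normal.

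We shall repeatedly use that $\eta$ vanishes on a fixed subspace $L\leq H_2(V)$ with probability $p^{-m\dim L}$.

\subsection{Isolated planes and maximal lines}

\begin{proposition}\label{prop:isolated}
With probability tending to one, $z(G_\eta)=m$, the group $G_\eta$ has two nonconjugate isolated subgroups of rank $m+2$, and it has a maximal elementary abelian subgroup of rank $m+1$.
\end{proposition}

\begin{proof}
We count configurations of three types in $V$. Type $1$ is a line, type $2$ is a plane, and type $3$ is an ordered pair of distinct planes meeting in a line. Let $N_t$ be the number of configurations of type $t$ whose members are all null.

A configuration of type $t$ spans a subspace $T$ of dimension $t$. It is counted by $N_t$ exactly when $\eta$ vanishes on a certain subspace $L\leq H_2(T)$ of dimension $2t-1$. For $t=3$ this dimension is $3+3-1$, by \eqref{eq:intersection}. The number of configurations of type $t$ has order of magnitude $p^{td}$. Hence
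\[
  \Ex N_t\asymp p^{td-(2t-1)m}\asymp p^m.
\]

Now take two configurations of type $t$, with associated spaces $T,L$ and $T',L'$, and put $i=\dim(T\cap T')$. If $i=0$, then $L\cap L'=0$, and the two events are independent. If $1\leq i\leq t$, then \eqref{eq:intersection} and $t\leq 3$ give
\[
  \dim(L\cap L')\leq\min\{i(i+1)/2,\ 2t-1\}\leq2i-1.
\]
There are $O(p^{(2t-i)d})$ such pairs. For each of them, both events occur with probability at most $p^{-(4t-2i-1)m}$. Therefore $\Var N_t=O(p^m)$, and Chebyshev's inequality shows that
\begin{equation}\label{eq:concentration}
  N_t/\Ex N_t\longrightarrow1\quad\text{in probability}\qquad(t=1,2,3).
\end{equation}

A line lies in fewer than $p^{d-1}/(p-1)$ planes, and a plane contains $p+1$ lines. Since $d-2m\leq-1$, it follows that
\begin{align*}
  \Ex N_3&\leq\frac{(p+1)\,p^{d-1-2m}}{p-1}\,\Ex N_2\leq\tfrac34\,\Ex N_2,\\
  (p+1)\,\Ex N_2&\leq\frac{p^{d-1-2m}}{p-1}\,\Ex N_1\leq\tfrac14\,\Ex N_1.
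\end{align*}
By \eqref{eq:concentration}, the inequalities
\[
  N_2-N_3\geq2,\qquad N_1-(p+1)N_2\geq1
\]
hold with probability tending to one. Assume that they hold.

The second inequality gives a null line lying in no null plane. Its preimage is a maximal elementary abelian subgroup of rank $m+1$.

The first gives two null planes $U_1,U_2$, neither of which shares a line with any other null plane. Let $U'$ be a null subspace containing a line $\ell$ of $U_a$, where $a\in\{1,2\}$. Then $U'\leq U_a$, because a vector $v\in U'\setminus U_a$ would give a second null plane $\ell+\langle v\rangle$ through $\ell$. So $U_a$ is a maximal null subspace, and it meets every other maximal null subspace trivially.

The largest central elementary abelian subgroup of $G_\eta$ contains $W$ and lies in $E_{U_1}\cap E_{U_2}=W$. Thus $z(G_\eta)=m$, and $E_{U_1}$ and $E_{U_2}$ are isolated. They are distinct normal subgroups, so they are not conjugate.
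\end{proof}

\subsection{Null subspaces of dimension three}

The next proposition follows the factorial-moment argument that Eberhard and Sabatini used for isotropic subspaces of random alternating maps~\cite[Section~4]{EberhardSabatini}. Working with $H_2(V)$ takes account of $p$th powers as well as commutators.

\begin{proposition}\label{prop:poisson}
With probability tending to one, there is no null subspace of dimension four. The number $K$ of null subspaces of dimension three converges in distribution to a Poisson variable of mean $p^{3c}/\gamma$.
\end{proposition}

\begin{proof}
The expected number of null subspaces of dimension four is $O(p^{4d-10m})=o(1)$.

Fix $t\geq1$. The $t$th factorial moment of $K$ is
\begin{equation}\label{eq:moment}
  \sum_{(T_1,\dots,T_t)}p^{-m\dim(H_2(T_1)+\dots+H_2(T_t))},
\end{equation}
where the sum runs over ordered tuples of distinct three-dimensional subspaces. There are $(1+o(1))(p^{3d}/\gamma)^t$ tuples whose sum is direct. For these, the sum of the spaces $H_2(T_i)$ is also direct and has dimension $6t$. They contribute $(p^{3c}/\gamma)^t+o(1)$.

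We claim that every other tuple satisfies
\begin{equation}\label{eq:excess}
  \dim\sum_iH_2(T_i)\geq2\dim\sum_iT_i+1.
\end{equation}
Add the subspaces one at a time, and put $b_i=\dim\bigl(T_i\cap(T_1+\dots+T_{i-1})\bigr)$. At step $i$, the span grows in dimension by $3-b_i$. By \eqref{eq:intersection}, the left side of \eqref{eq:excess} grows by at least
\[
  6-b_i(b_i+1)/2\geq2(3-b_i).
\]
This inequality is strict when $b_i$ is $1$ or $2$. Let $i$ be the first index with $b_i>0$. It remains to show that the left side grows at step $i$ when $b_i=3$.

In that case $T_i$ lies in $T_1\oplus\dots\oplus T_{i-1}$ and is not one of the summands. For $l<i$, let $A_l\leq T_i^*$ consist of the linear forms that factor through the projection to $T_l$. At least two of the spaces $A_l$ are nonzero, and together they span the three-dimensional space $T_i^*$. So there are linear forms $x,y$ on the direct sum, factoring through different summands, whose restrictions to $T_i$ are linearly independent. The cup product $xy$ restricts to zero on every summand, and to a nonzero class on $T_i$. Hence $H_2(T_i)$ is not contained in $\sum_{l<i}H_2(T_l)$. This proves \eqref{eq:excess}.

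For each $s\leq3t$, there are $O_t(p^{sd})$ tuples whose span has dimension $s$. By \eqref{eq:excess}, those whose sum is not direct contribute $O_t(p^{sd-(2s+1)m})=O_t(p^{-m})$ to \eqref{eq:moment}. The factorial moments of $K$ therefore converge to $(p^{3c}/\gamma)^t$, and the method of moments gives the Poisson limit.
\end{proof}

\section{Proof of the distribution theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:suxia}, limiting proportions may be computed in $\mathcal H_n$. By Propositions~\ref{prop:orbits} and~\ref{prop:ranks}, we may compute them by choosing a row of Table~\ref{tab:ranks} for the given residue of $n$, with its stated weight, and then choosing $\eta$ uniformly.

Fix such a row. Propositions~\ref{prop:isolated} and~\ref{prop:criterion} show that
\[
  \depth H^*(G_\eta;\F_p)=z(G_\eta)=m
\]
with probability tending to one. This proves~(1). The values of $m$ in the table give~(3).

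By Propositions~\ref{prop:isolated} and~\ref{prop:poisson}, with probability tending to one, $r(G_\eta)$ equals $m+2$ if $K=0$ and $m+3$ if $K>0$. So $\delta(G_\eta)=2$ with limiting probability
\[
  \exp(-p^{3c}/\gamma)=q(-3c),
\]
and $\delta(G_\eta)=3$ with the complementary limiting probability. Averaging with the weights in the table gives $\theta_j$ and proves~(2).

Every associated prime satisfies $\depth R\leq\dim R/\mathfrak p\leq\dim R$. On the event just considered, the value $m$ occurs by Theorem~\ref{thm:green}. There are also maximal elementary abelian subgroups of ranks $m+1$, $m+2$ and $r(G_\eta)\leq m+3$. By Theorem~\ref{thm:quillen}, they give minimal primes of those dimensions, and minimal primes are associated. This proves~(4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Su and Xia also prove that, among the isomorphism classes of groups of order at most $x$, the proportion of order $2^{\lfloor\log_2x\rfloor}$ tends to one~\cite{SuXia}. Apply parts (1), (2) and~(4) of Theorem~\ref{thm:main} with $p=2$.
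\end{proof}

\section{Context and scope}\label{sec:context}

Several ingredients of the proof come from earlier work. The reduction to Frattini class two is due to Su and Xia, with the parallel work of Li and Qiao, and the parametrization of these groups is Higman's. Greenlees and Lyubeznik developed the use of Theorem~\ref{thm:greenlees} to constrain the commutative algebra of cohomology rings~\cite{GreenleesLyubeznik}. The relation between connectedness in codimension one and indecomposability of a canonical module, which underlies Proposition~\ref{prop:criterion}, is due to Hochster and Huneke~\cite{HochsterHuneke}. The contribution here is to show that this connectedness obstruction is present in almost every group of order $p^n$, and to derive the limiting distribution from it. The only recent preprint results used are those quoted from~\cite{SuXia}. Without them, the argument proves Theorem~\ref{thm:main} with all proportions taken in $\mathcal H_n$.

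The criterion can be compared with a published computation. A Sylow $2$-subgroup of $\mathrm{PSL}_3(4)$ has two maximal elementary abelian subgroups. They are normal, have rank four, and meet in the center, which has rank two. Proposition~\ref{prop:criterion} gives depth two, in agreement with the entry for group $242$ of order $64$ in~\cite[Table~1]{GreenKing}.

For $p=2$, the limiting proportion of groups with defect three is approximately $1.2\cdot10^{-5}$, $9.3\cdot10^{-5}$ or $6.6\cdot10^{-4}$, according as $n\equiv0$, $1$ or $2\pmod3$.

Green and King also ask whether the tendency toward $e=0$ is stronger at large primes. Theorem~\ref{thm:main} shows that the limiting proportion is $1$ at every prime. It does not compare different primes at a fixed value of $n$.

\begin{thebibliography}{99}

\bibitem{BLQR}
M.~Bl\"aser, Y.~Li, Y.~Qiao and A.~Rogovskyy,
\emph{On average orders of automorphism groups of bilinear maps over finite fields},
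arXiv:2503.07299.

\bibitem{BrunsHerzog}
W.~Bruns and J.~Herzog,
\emph{Cohen--Macaulay rings}, revised edition,
Cambridge University Press, 1998.

\bibitem{Carlson}
J.~F. Carlson,
\emph{Depth and transfer maps in the cohomology of groups},
Math. Z. \textbf{218} (1995), 461--468.

\bibitem{DaiEtAl}
X.~Dai, W.~Deng, Y.~Shi, T.~Wu and Y.~Yang,
\emph{An exact counterexample to Carlson's associated-prime depth conjecture from a group of order 128},
arXiv:2607.23732.

\bibitem{Duflot}
J.~Duflot,
\emph{Depth and equivariant cohomology},
Comment. Math. Helv. \textbf{56} (1981), 627--637.

\bibitem{EberhardSabatini}
S.~Eberhard and L.~Sabatini,
\emph{Probabilistic construction of some extremal $p$-groups},
arXiv:2502.05821.

\bibitem{GreenDepth}
D.~J. Green,
\emph{On Carlson's depth conjecture in group cohomology},
Math. Z. \textbf{244} (2003), 711--723; arXiv:math/0206127.

\bibitem{GreenTesting}
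D.~J. Green,
\emph{Testing Benson's regularity conjecture},
arXiv:0710.2311.

\bibitem{GreenKing}
D.~J. Green and S.~A. King,
\emph{The computation of the cohomology rings of all groups of order 128},
J. Algebra \textbf{325} (2011), 352--363; arXiv:1001.2577.

\bibitem{Greenlees}
J.~P.~C. Greenlees,
\emph{Commutative algebra in group cohomology},
J. Pure Appl. Algebra \textbf{98} (1995), 151--162.

\bibitem{GreenleesLyubeznik}
J.~P.~C. Greenlees and G.~Lyubeznik,
\emph{Rings with a local cohomology theorem and applications to cohomology rings of groups},
J. Pure Appl. Algebra \textbf{149} (2000), 267--283.

\bibitem{Hartshorne}
R.~Hartshorne,
\emph{Complete intersections and connectedness},
Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem{HennPriddy}
H.-W. Henn and S.~Priddy,
\emph{$p$-nilpotence, classifying space indecomposability, and other properties of almost all finite groups},
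Comment. Math. Helv. \textbf{69} (1994), 335--350.

\bibitem{Higman}
G.~Higman,
\emph{Enumerating $p$-groups. I. Inequalities},
Proc. London Math. Soc. (3) \textbf{10} (1960), 24--30.

\bibitem{HochsterHuneke}
M.~Hochster and C.~Huneke,
\emph{Indecomposable canonical modules and connectedness},
Contemp. Math. \textbf{159} (1994), 197--208.

\bibitem{LiQiao}
Y.~Li and Y.~Qiao,
\emph{From almost tight $p$-group enumeration to $2$-group domination among finite groups},
arXiv:2610.14509.

\bibitem{QuillenExtra}
D.~Quillen,
\emph{The mod $2$ cohomology rings of extra-special $2$-groups and the spinor groups},
Math. Ann. \textbf{194} (1971), 197--212.

\bibitem{Quillen}
D.~Quillen,
\emph{The spectrum of an equivariant cohomology ring. I, II},
Ann. of Math. (2) \textbf{94} (1971), 549--572, 573--602.

\bibitem{SuXia}
N.~Su and B.~Xia,
\emph{Almost all finite groups are $2$-groups of class two},
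arXiv:2610.11092.

\end{thebibliography}

\end{document}
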